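\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[$4$-manifolds with boundary and fundamental group $\Z$: a short proof]
{A short proof of the classification of $4$-manifolds with boundary and fundamental group $\Z$}
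\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway, Piccirillo and Powell classified the topological $4$-manifolds with fundamental group $\Z$ whose boundary is $\pi_1$-surjective and has torsion Alexander module. We give a short proof of their theorem by reducing it to the closed case. To realise given invariants, we take a filling of the boundary, sum it along a circle with a closed manifold, and remove copies of $S^2\times S^2$. An explicit identity between Hermitian forms says which closed manifold to use.
\end{abstract}
\maketitle

All manifolds in this paper are topological, compact, connected and oriented.
A closed $4$-manifold with trivial or infinite cyclic fundamental group is determined by its equivariant intersection form and its Kirby--Siebenmann invariant~\cite{Fre82,FQ90,SW00}.
Simply-connected $4$-manifolds with a prescribed boundary were classified by Boyer~\cite{Boy86,Boy93} and Stong~\cite{Sto93}.
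The corresponding theorem for fundamental group $\Z$ is due to Conway, Piccirillo and Powell~\cite{CPP25}, who proved existence and deduced uniqueness from~\cite{CP23}.

Their existence proof, like Boyer's, attaches $2$-handles to the given $3$-manifold $Y$ along a carefully chosen link and caps off the result.
Choosing the link requires a theory of $\Q(t)$-valued linking numbers and framings. The cap is obtained from a Reidemeister torsion calculation followed by surgery theory, and the Kirby--Siebenmann invariant is adjusted with the star construction.

We give a proof that uses none of these constructions. Informally, it runs as follows.
Let $\lambda$ be the form to be realised, and let $W$ be some filling of $Y$, with form $\lambda_W$.
The forms $\lambda$ and $-\lambda_W$ can be glued algebraically to a nonsingular form $U$, and a direct calculation gives
\[
\lambda_W\oplus U\cong\lambda\oplus(\text{hyperbolic}),
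\]
compatibly with the boundary. This holds for every $W$ if $\lambda$ is odd, and for a suitable spin $W$ if $\lambda$ is even.
Since $U$ is the form of a closed manifold, the left hand side is the form of a filling of $Y$.
Surgering away the hyperbolic summand leaves the manifold we want.
The same gluing of forms also leads to a brief proof of uniqueness.

\section{Statement of results}

Write $\La:=\Z[t^{\pm1}]$. For the whole paper, fix a closed $3$-manifold $Y$ and an epimorphism $\varphi\colon\pi_1(Y)\twoheadrightarrow\Z$ such that the Alexander module $T:=H_1(Y;\La)$ is $\La$-torsion. Let $\Bl_Y\colon T\times T\to\Q(t)/\La$ be the Blanchfield form.

\begin{definition}
A \emph{filling} is a $4$-manifold $M$ with an orientation-preserving identification $\partial M=Y$ and an identification $\pi_1(M)=\Z$, under which the inclusion $Y\subset M$ induces $\varphi$.
\end{definition}

In~\cite{CPP25} these are called $\Z$-manifolds with boundary $(Y,\varphi)$. A homeomorphism of fillings is \emph{rel.\ boundary} if it is the identity on $Y$.

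\subsection{The classification result}

By a \emph{form} $(H,\lambda)$ we mean a nondegenerate Hermitian form on a finitely generated free $\La$-module. We extend $\lambda$ to $H\otimes_\La\Q(t)$, abbreviate $\lambda(x,y)$ to $x\cdot y$, and consider the dual lattice
\[
H^\#:=\{x\in H\otimes_\La\Q(t)\mid h\cdot x\in\La\text{ for all }h\in H\}\supset H.
\]
A basis $(e_i)$ of $H$ has a dual basis $(e_i^\#)$ of $H^\#$, with $e_i\cdot e_j^\#=\delta_{ij}$. In particular $H^\#$ is free and $H^{\#\#}=H$.
The form is \emph{nonsingular} if $H^\#=H$.
In general, $x\mapsto\lambda(-,x)$ identifies $H^\#/H$ with the cokernel of the adjoint of $\lambda$, and this module carries the linking form $\partial\lambda([x],[y]):=x\cdot y\in\Q(t)/\La$.
One says that $\lambda$ \emph{presents} $Y$ if the set $\Iso(\partial\lambda,-\Bl_Y)$ of isometries $(H^\#/H,\partial\lambda)\to(T,-\Bl_Y)$ is nonempty.
Isometries of forms extend uniquely to the dual lattices, so $\Aut(\lambda)$ acts on this set by precomposition.

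Let $\varepsilon\colon\La\to\Z_2$ be the ring homomorphism with $\varepsilon(t)=1$. The \emph{parity} of $x\in H$ is $w(x):=\varepsilon(x\cdot x)$. The map $w\colon H\to\Z_2$ is $\La$-linear, and $w(x)=0$ exactly when $x\cdot x=a+\ol a$ for some $a\in\La$. The form is \emph{even} if $w=0$, and \emph{odd} otherwise.

The invariants of a filling $M$ are defined using the following consequences of duality~\cite[Lemma~3.2, Remark~3.3, Proposition~3.5]{CP23}.
The module $H_M:=H_2(M;\La)$ is finitely generated and free, and its equivariant intersection form $\lambda_M$ is nondegenerate.
The identity of $H_M$ extends uniquely to an identification $H_2(M,Y;\La)=H_M^\#$, and the sequence of the pair becomes
\begin{equation}\label{eq:SES}
0\to H_M\to H_M^\#\xrightarrow{\varpi_M}T\to0.
\end{equation}
Finally, $\varpi_M$ induces an isometry $\partial\lambda_M\cong-\Bl_Y$.
Given an isometry $F\colon\lambda\cong\lambda_M$, the composite $\varpi_M\circ F$ thus determines a class
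\[
b_M\in\Iso(\partial\lambda,-\Bl_Y)/\Aut(\lambda)
\]
that does not depend on $F$. This is the \emph{automorphism invariant} of $M$. We prove the following result, which is~\cite[Theorem~1.3]{CPP25}.

\begin{theorem}[Conway--Piccirillo--Powell]\label{thm:Main}
Let $\lambda$ be a form that presents $Y$, let $b\in\Iso(\partial\lambda,-\Bl_Y)/\Aut(\lambda)$ and, if $\lambda$ is odd, let $k\in\Z_2$.
Then there is a filling $M$ with $\lambda_M\cong\lambda$, with $b_M=b$ and, if $\lambda$ is odd, with $\ks(M)=k$.
Any two such fillings are homeomorphic rel.\ boundary.
\end{theorem}

\subsection{Relation to earlier work}

We quote three standard theorems of topological $4$-manifold theory: the classification of closed $4$-manifolds with fundamental group $\Z$, the splitting off of hyperbolic summands, and the $s$-cobordism theorem. They are stated in Subsection~\ref{sub:Quoted}, and they are the only places where disc embedding and surgery theory enter. None of them refers to the Alexander module or the Blanchfield form of $Y$. The passage from nonsingular forms to forms with a prescribed boundary isometry is made by Proposition~\ref{prop:Exchange}, which is linear algebra.

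\begin{remark}
Several of the ideas below have appeared before.
\begin{itemize}
\item Gluing forms along their boundary linking forms is classical over $\Z$; see~\cite{Nik79,Cro02}. Over $\La$ it was developed by Conway and Powell~\cite{CP23} for their uniqueness theorem. Lemmas~\ref{lem:Nonsingular} and~\ref{lem:Union} are theirs, and we include short proofs.
\item Proposition~\ref{prop:Exchange} is an explicit version of the principle that forms with isometric boundaries agree up to nonsingular summands; see~\cite{KP53,Dur77,Ran81}. We need to keep track of the boundary isometry and of parity.
\item Realising a form stably and then destabilising is a method used for closed manifolds in~\cite{HK88,HKT09}, and for fillings with finite fundamental group by Conway and Galvin~\cite{CG26}. Removing a characteristic surface to obtain a spin structure, as we do in Step~3, is also a familiar device; see~\cite{FK78}.
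\item Our proof of uniqueness follows the plan of~\cite{Wal64,Boy86,CP23}: glue the two manifolds, recognise the union, and fill it with an $s$-cobordism. We compare the union with a double, which comes with the required $5$-manifold. For the uniqueness problem with other fundamental groups, see~\cite{CK25}.
\end{itemize}
What this paper adds is the derivation of the existence statement from these tools.
\end{remark}

\subsection*{Organisation}
Section~\ref{sec:Statements} splits Theorem~\ref{thm:Main} into a realisation statement and a uniqueness statement. Section~\ref{sec:Algebra} contains the algebra, and Section~\ref{sec:Gluing} its topological counterpart. Realisation is proved in Section~\ref{sec:Realisation} and uniqueness in Section~\ref{sec:Uniqueness}.

\subsection*{Conventions}
The involution on $\La$ is given by $\ol t=t^{-1}$, and forms are linear in the first variable. Homology with $\La$ coefficients is that of the infinite cyclic cover. Fillings are based at a fixed point of $Y$.
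A $4$-manifold is smoothable away from a point~\cite[Section~8.2]{FQ90}, so we handle circles, surfaces and spin structures as in the smooth category.
We use freely that $\ks$ vanishes on smooth manifolds and is additive under gluing along boundary components; see~\cite{FNOP25}.

\section{The realisation and uniqueness statements}\label{sec:Statements}

It is convenient to combine the form and the automorphism invariant into one object.

\begin{definition}
A \emph{presentation} $P=(H,\lambda,\varpi)$ consists of a form $(H,\lambda)$ and an epimorphism $\varpi\colon H^\#\to T$ with kernel $H$, such that
\begin{equation}\label{eq:Presentation}
x\cdot y\equiv-\Bl_Y(\varpi x,\varpi y)\pmod{\La}\qquad\text{for all }x,y\in H^\#.
\end{equation}
We call $P$ even or odd according to the parity of $\lambda$.
An \emph{isomorphism} $P_0\to P_1$ is an isometry $F\colon H_0^\#\to H_1^\#$ with $\varpi_1\circ F=\varpi_0$; it necessarily carries $H_0$ onto $H_1$.
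If $U$ is a nonsingular form, then $P\oplus U$ denotes the presentation on the orthogonal sum $H\oplus U$ in which $\varpi$ is extended by zero on $U$.
\end{definition}

By~\eqref{eq:SES}, every filling $M$ has a presentation $P(M):=(H_M,\lambda_M,\varpi_M)$.

\begin{theorem}\label{thm:Realisation}
For every presentation $P$ there is a filling $M$ with $P(M)\cong P$. If $P$ is odd, then $\ks(M)$ can be prescribed arbitrarily.
\end{theorem}

\begin{theorem}\label{thm:Uniqueness}
Let $M_0$ and $M_1$ be fillings with $P(M_0)\cong P(M_1)$. If these presentations are odd, suppose that $\ks(M_0)=\ks(M_1)$. Then $M_0$ and $M_1$ are homeomorphic rel.\ boundary.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main} assuming Theorems~\ref{thm:Realisation} and~\ref{thm:Uniqueness}]
Composing $H^\#\to H^\#/H$ with a representative of $b$ gives a presentation $P=(H,\lambda,\varpi)$.
A filling $M$ has $\lambda_M\cong\lambda$ and $b_M=b$ if and only if some isometry $F\colon\lambda\cong\lambda_M$ satisfies $\varpi_M\circ F=\varpi$, that is, if and only if $P(M)\cong P$.
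\end{proof}

\section{Unions of presentations}\label{sec:Algebra}

In this section $P_i=(H_i,\lambda_i,\varpi_i)$, for $i=0,1$, are two presentations.

\begin{construction}
The \emph{union} $P_0\cup P_1$ is the module
\[
U:=\{(x_0,x_1)\in H_0^\#\oplus H_1^\#\mid\varpi_0x_0+\varpi_1x_1=0\}
\]
with the pairing $(x_0,x_1)\cdot(x_0',x_1'):=x_0\cdot x_0'-x_1\cdot x_1'$. It contains $H_0\oplus H_1$.
\end{construction}

\begin{lemma}\label{lem:Nonsingular}
The union $U$ is a nonsingular form.
\end{lemma}

\begin{proof}
The pairing takes values in $\La$ by~\eqref{eq:Presentation}.
As the $\varpi_i$ are onto, so are both projections $U\to H_i^\#$.
The exact sequence $0\to H_0\to U\to H_1^\#\to0$ shows that $U$ is finitely generated and free.
Since $U\supset H_0\oplus H_1$, the pairing is nondegenerate and $U^\#\subset H_0^\#\oplus H_1^\#$.
Let $z\in U^\#$. After subtracting an element of $U$, we may assume that $z=(x_0,0)$.
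Then $x_0$ pairs into $\La$ with every element of $H_0^\#$, so $x_0\in H_0$ and $z\in U$.
\end{proof}

For $m\in\{0,1\}$, let $S(m)$ be the nonsingular form with basis $d,u$ and
\[
d\cdot d=0,\qquad d\cdot u=1,\qquad u\cdot u=m.
\]
Thus $S(0)$ is the hyperbolic plane. The next proposition is the key to the existence proof. The idea is that $P_1\oplus U$ contains both $\lambda_1$ and $-\lambda_1$, and that cancelling them against each other leaves~$P_0$.

\begin{proposition}\label{prop:Exchange}
Let $U=P_0\cup P_1$ and let $n$ be the rank of $H_1$. There are $m_1,\dots,m_n\in\{0,1\}$ and an isomorphism of presentations
\[
P_1\oplus U\cong P_0\oplus S(m_1)\oplus\dots\oplus S(m_n).
\]
If $P_0$ is odd or $U$ is even, then all the $m_i$ can be taken to be zero.
\end{proposition}

\begin{proof}
The dual lattice of $P_1\oplus U$ is $E:=H_1^\#\oplus U$. We write its elements as $(y;x_0,x_1)$, so that the map to $T$ is given by $\varpi_1y$.
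Let $(e_i)$ be a basis of $H_1$, choose $a_i\in H_0^\#$ with $(a_i,e_i^\#)\in U$, and define elements of $H_1\oplus U$ by
\[
d_i:=(e_i;0,-e_i),\qquad u_i:=(0;a_i,e_i^\#).
\]
We have
\begin{equation}\label{eq:d}
d_i\cdot(y;x_0,x_1)=e_i\cdot(y+x_1),
\end{equation}
and hence $d_i\cdot d_j=0$ and $d_i\cdot u_j=\delta_{ij}$.

Let $m_i\in\{0,1\}$ be the parity of $u_i$. If $U$ is even, then $m_i=0$. If $P_0$ is odd, we arrange that $m_i=0$ by adding an element of $H_0$ of odd parity to $a_i$ where necessary.
The Hermitian matrix $(u_i\cdot u_j)$ can be written as $B+\ol B^{T}+\operatorname{diag}(m_i)$ for a matrix $B$ over $\La$.
The elements $d_i$ and $u_i-\sum_jB_{ij}d_j$ are then a standard basis of a copy $S$ of $S(m_1)\oplus\dots\oplus S(m_n)$.
Since $S$ is nonsingular and pairs into $\La$ with $E$, there is an orthogonal decomposition $E=K\oplus S$.

It remains to identify $K$. Let $\Delta$ be the span of the $d_i$. Its orthogonal complement in $E$ is $K\oplus\Delta$, so~\eqref{eq:d} gives
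\[
K\oplus\Delta=\{(-x_1;x_0,x_1)\mid(x_0,x_1)\in U\}.
\]
Define $p\colon K\oplus\Delta\to H_0^\#$ by $p(-x_1;x_0,x_1):=x_0$.
This map is onto. Its kernel is $\Delta$, because $(0,x_1)\in U$ exactly when $x_1\in H_1$.
It preserves the pairings, because the contributions of the first and last coordinates cancel.
It commutes with the maps to $T$, because $\varpi_1(-x_1)=\varpi_0x_0$.
Therefore $p|_K\oplus\id_S\colon E\to H_0^\#\oplus S$ is an isomorphism of presentations.
\end{proof}

\begin{remark}\label{rem:Odd}
A union of even presentations can be odd. Suppose that $H_0=H_1=\La e$ with $e\cdot e=8$, and that $\varpi_1=3\varpi_0$; up to sign, this is the example that closes~\cite[Section~5]{CPP25}. Then $(-3e/8,e/8)\in U$ has square $1$. This is why the even case needs an extra step below.
\end{remark}

\section{Closed manifolds and gluing}\label{sec:Gluing}

\subsection{Background from $4$-manifold topology}\label{sub:Quoted}

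We use the following three theorems.

\begin{theorem}[{\cite[Theorem~10.7A]{FQ90}; see also~\cite{SW00,HKT09}}]\label{thm:Closed}
Consider closed $4$-manifolds with an identification of their fundamental group with $\Z$.
\begin{enumerate}
\item Every nonsingular form is the equivariant intersection form of such a manifold. If the form is odd, both values of $\ks$ occur.
\item Let $X$ and $X'$ be two such manifolds and let $G\colon\lambda_X\cong\lambda_{X'}$ be an isometry. If the forms are odd, suppose that $\ks(X)=\ks(X')$. Then $G$ is induced by an orientation-preserving homeomorphism $X\to X'$ that is the identity on $\pi_1=\Z$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{FQ90}, \cite[Theorem~2.3]{PRT25}}]\label{thm:Hyperbolic}
Let $V$ be a $4$-manifold with $\pi_1(V)=\Z$, and let $S\subset H_2(V;\La)=\pi_2(V)$ be a submodule on which $\lambda_V$ restricts to $S(0)^{\oplus n}$. Then $V$ is an interior connected sum $M\#n(S^2\times S^2)$ in which $S$ is spanned by the factor spheres of the copies of $S^2\times S^2$.
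\end{theorem}

This is the usual consequence of the sphere embedding theorem. Its hypothesis on self-intersection numbers is automatic here: for an oriented manifold with fundamental group $\Z$, the reduced self-intersection number of $x$ is determined by $x\cdot x$.
The group $\Z$ is good and has trivial Whitehead group, so the $s$-cobordism theorem takes the following form.

\begin{theorem}[{\cite[Theorem~7.1A]{FQ90}}]\label{thm:sCobordism}
Let $M_0$ and $M_1$ be fillings, and let $Z$ be a $5$-manifold with $\partial Z=M_0\cup(Y\times[0,1])\cup-M_1$. If both inclusions $M_i\subset Z$ are homotopy equivalences, then $M_0$ and $M_1$ are homeomorphic rel.\ boundary.
\end{theorem}

\subsection{Sums and unions of fillings}

We show that the algebraic operations $P\oplus U$ and $P_0\cup P_1$ both come from gluing manifolds. Homology in this subsection has $\La$ coefficients.

\begin{lemma}\label{lem:Sum}
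Let $W$ be a filling and let $X$ be a closed $4$-manifold with $\pi_1(X)=\Z$ and nonsingular form $U$. Then there is a filling $V$ with $P(V)\cong P(W)\oplus U$ and $\ks(V)=\ks(W)+\ks(X)$.
\end{lemma}

\begin{proof}
Let $W^\circ$ and $X^\circ$ be the exteriors of interior circles representing $1\in\Z$, and form the \emph{circle sum} $V:=W^\circ\cup_{S^1\times S^2}X^\circ$, gluing by the product of the identity and a reflection.
Removing a circle does not change $\pi_1$, so $V$ is a filling by van Kampen's theorem. The formula for $\ks$ follows from additivity.

Consider the maps induced by inclusion
\[
H_W\oplus U\longleftarrow H_2(W^\circ)\oplus H_2(X^\circ)\longrightarrow H_V.
\]
The infinite cyclic cover of $S^1\times D^3$ is contractible, while $H_1(S^1\times S^2)=0$ and $H_2(S^1\times S^2)=\La/(t-1)$.
By the Mayer--Vietoris sequences of $W$, $X$ and $V$, both maps are therefore onto with torsion kernel.
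Their targets are free, so each target is the middle module modulo torsion.
This identifies $H_V$ with $H_W\oplus U$, and it does so isometrically since the inclusions preserve intersection numbers.

In the same way, every $x\in H_W^\#=H_2(W,Y)$ comes from some $z\in H_2(W^\circ,Y)$.
As $T$ is torsion, a nonzero multiple of $z$ comes from $H_2(W^\circ)$, so the image of $z$ in $H_V^\#=H_W^\#\oplus U$ is $(x,0)$.
Hence $\varpi_V(x,0)=\partial z=\varpi_Wx$. Finally, $\varpi_V$ vanishes on $U\subset H_V$.
\end{proof}

For $X=(S^1\times S^3)\#n(S^2\times S^2)$ and the obvious circle, the circle sum is $W\#n(S^2\times S^2)$. The proof thus shows that the usual splitting of second homology gives
\begin{equation}\label{eq:Stabilise}
P(W\#n(S^2\times S^2))=P(W)\oplus S(0)^{\oplus n}.
\end{equation}

\begin{lemma}\label{lem:Union}
Let $M_0$ and $M_1$ be fillings. Then $X:=M_0\cup_Y-M_1$ has fundamental group $\Z$ and form $P(M_0)\cup P(M_1)$. The maps $H_{M_i}\to H_2(X)$ are the coordinate inclusions.
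\end{lemma}

\begin{proof}
Since $\varphi$ is onto, van Kampen's theorem gives $\pi_1(X)=\Z$. By excision, the sequence of the pair $(X,Y)$ reads
\[
H_2(Y)\to H_2(X)\to H_{M_0}^\#\oplus H_{M_1}^\#\xrightarrow{\varpi_{M_0}+\varpi_{M_1}}T.
\]
The first map factors through $H_2(Y)\to H_{M_0}$, which is zero by~\eqref{eq:SES}. This identifies the module $H_2(X)$ and the maps from the $H_{M_i}$.
On $H_{M_0}\oplus H_{M_1}$ the intersection form of $X$ is $\lambda_{M_0}\oplus-\lambda_{M_1}$. This determines it on $H_2(X)$, since every element has a nonzero multiple in that submodule.
\end{proof}

\section{Proof of Theorem~\ref{thm:Realisation}}\label{sec:Realisation}

Fix a presentation $P=(H,\lambda,\varpi)$.
We first find some filling of $Y$ (Step~1), and use it to realise $P$ up to summands $S(m)$ (Step~2).
If $P$ is even, we then improve the initial filling so that only $S(0)$ occurs (Step~3).
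Lastly we remove these summands (Step~4).

\subsection{Step 1: finding a filling}

\begin{lemma}\label{lem:Surgery}
Let $W_0$ be a $4$-manifold with boundary $Y$ such that $\varphi$ extends to $\pi_1(W_0)$. Then surgeries on circles turn $W_0$ into a filling $W$. A spin structure on $Y$ that extends over $W_0$ can be arranged to extend over $W$.
\end{lemma}

\begin{proof}
Choose generators $g_0,\dots,g_r$ of $\pi_1(W_0)$ such that $g_0$ maps to $1\in\Z$ and the others map to $0$. Surger disjoint interior circles representing $g_1,\dots,g_r$. The new fundamental group is cyclic and maps onto $\Z$, so the result is a filling. Given a spin structure on $W_0$, use on each circle the framing for which it extends over $D^2\times S^2$.
\end{proof}

The oriented bordism group $\Omega_3(S^1)\cong\Omega_3\oplus\Omega_2$ is zero. Hence such a $W_0$ exists, and so does a filling.

\subsection{Step 2: realising the presentation stably}

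\begin{proposition}\label{prop:Stable}
Let $W$ be a filling. There are a filling $V$ and $m_1,\dots,m_n\in\{0,1\}$ with
\[
P(V)\cong P\oplus S(m_1)\oplus\dots\oplus S(m_n).
\]
If $P\cup P(W)$ is even, we can take all $m_i=0$. If $P$ is odd, we can take all $m_i=0$ and also prescribe $\ks(V)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Nonsingular} and Theorem~\ref{thm:Closed}(1), the union $U:=P\cup P(W)$ is the form of a closed manifold $X$ with $\pi_1(X)=\Z$. If $P$ is odd then so is $U\supset H$, and $\ks(X)$ can be chosen freely.
Lemma~\ref{lem:Sum} gives a filling $V$ with $P(V)\cong P(W)\oplus U$ and $\ks(V)=\ks(W)+\ks(X)$. Now apply Proposition~\ref{prop:Exchange} with $P_0=P$ and $P_1=P(W)$.
\end{proof}

\subsection{Step 3: choosing the filling in the even case}

\begin{proposition}\label{prop:Even}
If $P$ is even, then there is a filling $W$ such that $P\cup P(W)$ is even.
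\end{proposition}

\begin{proof}
By Steps 1 and 2 there is a filling $V$ with $P(V)=P\oplus S$, where $S=\bigoplus_iS(m_i)$ has standard basis $d_i,u_i$. Set $c:=\sum_im_id_i$. Then $c\cdot c=0$ and
\begin{equation}\label{eq:Characteristic}
w(x)=\varepsilon(x\cdot c)\qquad\text{for all }x\in H_V,
\end{equation}
because both sides are linear, vanish on $H$ and on the $d_i$, and equal $m_i$ on $u_i$.

We first represent $c$ by an embedded surface that lifts to the infinite cyclic cover.
Take a generic immersion $f\colon S^2\to V$ representing $c$, with lift $\wt f$.
Order the preimages $p_1,p_2$ of each double point $p$ so that $\wt f(p_1)=t^{k_p}\wt f(p_2)$ with $k_p\geq0$. Then
\[
0=c\cdot c=e(f)+\sum_p\operatorname{sign}(p)\,(t^{k_p}+t^{-k_p}),
\]
where $e(f)$ is the normal Euler number. So $e(f)$ is even, and we make it zero by adding local kinks.
The double points then fall into pairs $p,q$ with opposite signs and $k_p=k_q$.
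For each pair, join $p_1$ to $q_1$ by an arc $\alpha\subset S^2$ that avoids the other arcs and the other preimages of double points.
Replace small discs around $p_2$ and $q_2$ by a tube along $f(\alpha)$.
The result is a connected, oriented, embedded surface $\Sigma\subset V$ homologous to $f$.
It lifts to the cover, because $t^{-k_p}\wt f(\alpha)$ joins $\wt f(p_2)$ to $\wt f(q_2)$.

Next we construct $W$. Since $\pi_1(V)=\Z$, every class in $H_2(V;\Z_2)$ is spherical.
So~\eqref{eq:Characteristic} says that the square of any such class equals its intersection number with $\Sigma$.
The exterior $V_\Sigma:=V\sm\nu\Sigma$ therefore has $w_2=0$; choose a spin structure on it.
As $\Omega_3^{\mathrm{Spin}}=0$, we can cap off the boundary component $\partial\ol\nu\Sigma$ of $V_\Sigma$ to get a spin manifold $W_0$ with boundary $Y$.
The classifying map $V\to S^1$ is nullhomotopic on $\ol\nu\Sigma$, because $\Sigma$ lifts, so its restriction to $V_\Sigma$ extends over $W_0$.
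Lemma~\ref{lem:Surgery} now gives a spin filling $W$ that induces the same spin structure on $Y$ as $V_\Sigma$ does.

It follows that the complement of $\Sigma$ in $X:=V\cup_Y-W$ is spin. By Lemma~\ref{lem:Union}, the form of $X$ is
\[
(P\oplus S)\cup P(W)=(P\cup P(W))\oplus S.
\]
Let $x\in P\cup P(W)$. Since $c\in S$, we have $x\cdot c=0$. The image of $x$ in $H_2(X;\Z_2)$ thus has zero intersection number with the connected surface $\Sigma$, and so it comes from $H_2(X\sm\Sigma;\Z_2)$. Its square is therefore zero, that is, $w(x)=0$.
\end{proof}

\subsection{Step 4: destabilising}

\begin{proof}[Proof of Theorem~\ref{thm:Realisation}]
If $P$ is odd, let $W$ be any filling. If $P$ is even, let $W$ be the filling from Proposition~\ref{prop:Even}.
In both cases Proposition~\ref{prop:Stable} gives a filling $V$ with $P(V)\cong P\oplus S(0)^{\oplus n}$, and in the odd case we can prescribe $\ks(V)$.
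Apply Theorem~\ref{thm:Hyperbolic} to the summand $S(0)^{\oplus n}$, to write $V=M\#n(S^2\times S^2)$.
Then $M$ is a filling with $\ks(M)=\ks(V)$.
By~\eqref{eq:Stabilise}, $P(M)$ is the restriction of $P(V)$ to the orthogonal complement of this summand. Hence $P(M)\cong P$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Uniqueness}}\label{sec:Uniqueness}

\begin{proof}
Let $F\colon P(M_0)\to P(M_1)$ be an isomorphism. Set $Z:=M_1\times[0,1]$ and
\[
X:=M_0\cup(Y\times[0,1])\cup-M_1,\qquad D:=\partial Z=M_1\cup(Y\times[0,1])\cup-M_1.
\]
By Lemma~\ref{lem:Union}, the map $F\oplus\id$ restricts to an isometry
\[
G\colon\lambda_X=P(M_0)\cup P(M_1)\longrightarrow P(M_1)\cup P(M_1)=\lambda_D.
\]
If the presentations are odd, then $\ks(X)=\ks(M_0)+\ks(M_1)=0=\ks(D)$.
If they are even, then so is $\lambda_D$. Indeed, its elements have the form $(x,h-x)$ with $x\in H_{M_1}^\#$ and $h\in H_{M_1}$, and the square of such an element is $x\cdot h+\ol{x\cdot h}-h\cdot h$, where $x\cdot h\in\La$.
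In both cases, Theorem~\ref{thm:Closed}(2) gives a homeomorphism $X\cong\partial Z$ that induces $G$ and is the identity on $\pi_1$. We use it to regard $X$ as the boundary of $Z$.

For $i=0,1$, consider the composite
\[
M_i\subset X\cong\partial Z\subset Z\xrightarrow{\operatorname{proj}}M_1.
\]
It is an isomorphism on $\pi_1$. The projection is the identity on both copies of $M_1$ in $D$, so on $H_2(-;\La)$ the composite induces $F$ when $i=0$ and the identity when $i=1$.
For $j\geq3$ we have $H_j(M_i;\La)\cong H^{4-j}(M_i,Y;\La)=0$, since the pair $(M_i,Y)$ is $1$-connected.
By Whitehead's theorem both composites are homotopy equivalences, and hence so are both inclusions $M_i\subset Z$.
Theorem~\ref{thm:sCobordism} now shows that $M_0$ and $M_1$ are homeomorphic rel.\ boundary.
\end{proof}

\begin{thebibliography}{FNOP25}

\bibitem[Boy86]{Boy86}
S.~Boyer, \emph{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986), 331--357.

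\bibitem[Boy93]{Boy93}
S.~Boyer, \emph{Realization of simply-connected $4$-manifolds with a given boundary}, Comment. Math. Helv. \textbf{68} (1993), 20--47.

\bibitem[CG26]{CG26}
A.~Conway and D.~Galvin, \emph{Non-smoothable surfaces in the $4$-sphere}, arXiv:2603.22202.

\bibitem[CK25]{CK25}
A.~Conway and D.~Kasprowski, \emph{$4$-manifolds with a given boundary}, arXiv:2510.18836.

\bibitem[CP23]{CP23}
A.~Conway and M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. \textbf{27} (2023), 739--821.

\bibitem[CPP25]{CPP25}
A.~Conway, L.~Piccirillo and M.~Powell, \emph{$4$-manifolds with boundary and fundamental group $\Z$}, Comment. Math. Helv. (2025), doi:10.4171/CMH/587; arXiv:2205.12774.

\bibitem[Cro02]{Cro02}
D.~Crowley, \emph{The classification of highly connected manifolds in dimensions $7$ and $15$}, Ph.D. thesis, Indiana University, 2002.

\bibitem[Dur77]{Dur77}
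A.~Durfee, \emph{Bilinear and quadratic forms on torsion modules}, Adv. Math. \textbf{25} (1977), 133--164.

\bibitem[FK78]{FK78}
M.~Freedman and R.~Kirby, \emph{A geometric proof of Rochlin's theorem}, Proc. Sympos. Pure Math. \textbf{32}, Part~2, Amer. Math. Soc., 1978, 85--97.

\bibitem[FNOP25]{FNOP25}
S.~Friedl, M.~Nagel, P.~Orson and M.~Powell, \emph{The foundations of four-manifold theory in the topological category}, NYJM Monographs \textbf{6}, 2025.

\bibitem[FQ90]{FQ90}
M.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton Mathematical Series \textbf{39}, Princeton University Press, 1990.

\bibitem[Fre82]{Fre82}
M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[HK88]{HK88}
I.~Hambleton and M.~Kreck, \emph{On the classification of topological $4$-manifolds with finite fundamental group}, Math. Ann. \textbf{280} (1988), 85--104.

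\bibitem[HKT09]{HKT09}
I.~Hambleton, M.~Kreck and P.~Teichner, \emph{Topological $4$-manifolds with geometrically two-dimensional fundamental groups}, J. Topol. Anal. \textbf{1} (2009), 123--151.

\bibitem[KP53]{KP53}
M.~Kneser and D.~Puppe, \emph{Quadratische Formen und Verschlingungsinvarianten von Knoten}, Math. Z. \textbf{58} (1953), 376--384.

\bibitem[Nik79]{Nik79}
V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 111--177.

\bibitem[PRT25]{PRT25}
M.~Powell, A.~Ray and P.~Teichner, \emph{The $4$-dimensional disc embedding theorem and dual spheres}, Selecta Math. (N.S.) \textbf{31} (2025); arXiv:2006.05209.

\bibitem[Ran81]{Ran81}
A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Mathematical Notes \textbf{26}, Princeton University Press, 1981.

\bibitem[Sto93]{Sto93}
R.~Stong, \emph{Simply-connected $4$-manifolds with a given boundary}, Topology Appl. \textbf{52} (1993), 161--167.

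\bibitem[SW00]{SW00}
R.~Stong and Z.~Wang, \emph{Self-homeomorphisms of $4$-manifolds with fundamental group $\Z$}, Topology Appl. \textbf{106} (2000), 49--56.

\bibitem[Wal64]{Wal64}
C.~T.~C.~Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\end{thebibliography}
\end{document}
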